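\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

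\title{\textsc{Faithful and covariant representations\\ of nets of $\rC^*$-algebras\\ over $S^1$ and other manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ruzzi and Vasselli proved that every net of $\rC^*$-algebras over $S^1$ has faithful representations, and that a $\Diff(S^1)$-covariant net has representations covariant under any amenable subgroup. We remove the amenability assumption: a net over $S^1$ covariant under an arbitrary subgroup $H$ of $\Diff(S^1)$, the whole group included, has a faithful, strongly continuous, $H$-covariant representation. The same is true for injective nets over any closed manifold, while it fails for the group of $C^k$ diffeomorphisms of $S^1$, $1\le k<\infty$. We also determine all the posets over which every net has faithful representations. Among manifolds, only $S^1$ and $\bR^d$ have this property.
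\end{abstract}

\section{Introduction}

In algebraic quantum field theory a system is specified by a unital $\rC^*$-algebra $\cA_o$ for each region $o$ of a spacetime, together with embeddings $\jmath_{ao}:\cA_o\to\cA_a$, $o\subseteq a$, compatible with composition (\cite{HK}). If any two regions lie in a third one, all these algebras sit inside their inductive limit and can be realized on a Hilbert space. This argument is not available on the circle, or on a spacetime with nontrivial topology. There it is natural to let the Hilbert space vary with the region, the various spaces being linked by unitaries which record the fundamental group (\cite{BR}).

Ruzzi and Vasselli studied the existence of such representations in \cite{RV1}. They called a net \emph{injective} when it has a faithful one, and gave examples of nets having none at all. In \cite{RV2} they proved that every net over $S^1$ is injective. They deduced that a $\Diff(S^1)$-covariant net has strongly continuous $H$-covariant representations for every \emph{amenable} subgroup $H$. These representations come from invariant states and are not claimed to be faithful, and $\Diff(S^1)$ itself is not amenable. They also asked whether their proof of injectivity carries over to other manifolds.

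In the present paper we settle both the question of the group and that of the manifold. Concerning the group, we prove that \emph{for every subgroup $H$ of $\Diff(S^1)$, every $H$-covariant net over $S^1$ has a faithful, strongly continuous, $H$-covariant representation} (Corollary \ref{cor:circle}). More generally, over any closed manifold, requiring covariance under a group of smooth diffeomorphisms causes no loss of faithfulness (Theorem \ref{thm:cov}). Smoothness is needed: the statement is false for $\Diff^k(S^1)$, $1\le k<\infty$ (Proposition \ref{prop:Ck}).

For a locally compact group, such as the M\"obius group, the result can be obtained from regular representations of dynamical systems. The difficulty with $\Diff(M)$ is that there is no Haar measure. Shavgulidze constructed measures on groups of diffeomorphisms of finite smoothness which are quasi-invariant under smoother ones (\cite{Sh1,Sh2}), and they motivate our approach. They do not apply directly, since an action of the smooth group need not extend to any group of finite smoothness. We construct instead a family of measures on the smooth group which, asymptotically, depend equicontinuously on translations. A theorem of Borchers (\cite{Bor}) then yields covariant representations.

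Concerning the manifold, we prove that \emph{every net over a poset is injective if, and only if, every connected upper set having a lower bound is simply connected} (Theorem \ref{thm:poset}). When this fails, there is a net of commutative algebras with no nonzero representation. It follows that \emph{$S^1$ and $\bR^d$ are the only manifolds over which all nets are injective} (Theorem \ref{thm:manifold}). The closest earlier result of this type is due to Chen (\cite{Che}): the finite posets over which all diagrams can be amalgamated are those whose upper sets are all simply connected. Our induction follows the pattern of his, but allows infinite posets and nontrivial holonomy. The amalgamation step is Blackadar's argument (\cite{Bla}), as used in \cite{RV2}.

The construction of the measures, which is the analytic core of the paper, is carried out in Appendix \ref{app}.

\section{Some preliminaries}

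We fix notation and recall what we need from \cite{RV1,RV2}.

\subsection{Posets}

A \emph{path} in a poset $K$ is a finite sequence of elements in which consecutive terms are comparable, and $K$ is \emph{connected} if any two elements are joined by a path. The fundamental group $\pi_1(K)$ is that of the simplicial complex $|K|$ of finite chains of $K$. It is unchanged when the order is reversed, and it is trivial when $K$ is upward or downward directed. We shall use the following result of \cite{Ruz}: if $K$ is a base for the topology of a connected manifold $X$, consisting of connected and simply connected sets and ordered by inclusion, then $K$ is connected and
\begin{equation}\label{eq:pi1}
\pi_1(K)\cong\pi_1(X)\ .
\end{equation}
Here a path in $K$ corresponds to any curve running through its members.

A subset $P\subseteq K$ is an \emph{upper set} if $o\in P$ and $o\le a$ imply $a\in P$. Unions, intersections and connected components of upper sets are upper sets. We write $\up o:=\{a\in K: a\ge o\}$.

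A \emph{manifold} $M$ will be smooth, connected, second countable, without boundary and of dimension $d\ge1$. A \emph{disc} in $M$ is the image of the open unit ball of $\bR^d$ under a smooth embedding of the closed ball. We denote by $\cD(M)$ the set of discs, ordered by inclusion. In particular $\cD(S^1)$ is the poset of intervals used in \cite{RV2}.

\subsection{Nets and their representations}

A \emph{net} $(\cA,\jmath)_K$ consists of unital $\rC^*$-algebras $\cA_o$, $o\in K$, and unital monomorphisms $\jmath_{ao}:\cA_o\to\cA_a$, $o\le a$, with $\jmath_{ba}\circ\jmath_{ao}=\jmath_{bo}$. A net \emph{over $M$} is a net over $\cD(M)$.

If all the $\jmath_{ao}$ are isomorphisms we speak of a \emph{net bundle}. Hilbert net bundles are defined in the same way, using unitaries. In a net bundle, composing the inclusion maps and their inverses gives a transport along paths, which depends only on the homotopy class. The resulting action of $\pi_1(K)$ on a fibre is the \emph{holonomy}. Every action of $\pi_1(K)$ arises in this way, and a net bundle over a connected, simply connected poset is isomorphic to a constant one (\cite{RV1}).

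A \emph{representation} $(\pi,U)$ of $(\cA,\jmath)_K$ consists of a Hilbert net bundle $U_{ao}:\cH_o\to\cH_a$ and unital representations $\pi_o$ of $\cA_o$ on $\cH_o$ such that
\[
\ad U_{ao}\circ\pi_o=\pi_a\circ\jmath_{ao}\ ,\qquad o\le a\ .
\]
It is \emph{faithful} if each $\pi_o$ is. A net is \emph{injective} if it has a faithful representation, and \emph{degenerate} if it has no representation on nonzero Hilbert spaces. By \cite{RV1}, these conditions are equivalent to the ones formulated there in terms of the enveloping net bundle.

\subsection{Covariance}

Let $H$ be a topological group acting continuously on $M$ and preserving $\cD(M)$. A net over $M$ is \emph{$H$-covariant} if it is equipped with isomorphisms $\alpha^g_o:\cA_o\to\cA_{go}$ such that $\alpha^h_{go}\circ\alpha^g_o=\alpha^{hg}_o$, $\alpha^g_a\circ\jmath_{ao}=\jmath_{ga,go}\circ\alpha^g_o$, and
\begin{equation}\label{eq:cont}
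\lim_{g\to e}\|\jmath_{a,go}(\alpha^g_o(A))-\jmath_{ao}(A)\|=0\ ,\qquad A\in\cA_o\ ,\ \ \overline o\subset a\ .
\end{equation}
Note that $go\subset a$ for $g$ near $e$. The condition does not depend on $a$, because any two discs containing $\overline o$ contain a third such disc.

An \emph{$H$-covariant representation} is a representation $(\pi,U)$ together with unitaries $\Gamma^g_o:\cH_o\to\cH_{go}$ satisfying
\begin{equation}\label{eq:covrep}
\Gamma^h_{go}\Gamma^g_o=\Gamma^{hg}_o\ ,\qquad \Gamma^g_aU_{ao}=U_{ga,go}\Gamma^g_o\ ,\qquad \ad\Gamma^g_o\circ\pi_o=\pi_{go}\circ\alpha^g_o\ .
\end{equation}
It is \emph{strongly continuous} if $U_{a,go}\Gamma^g_o\to U_{ao}$ strongly as $g\to e$, whenever $\overline o\subset a$. For $M=S^1$ these are the notions of \cite{RV2}.

For a closed manifold $M$ we denote by $\Diff(M)$ the Polish group of all smooth diffeomorphisms, with the $C^\infty$ topology. Subgroups carry the relative topology and need not be closed.

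\section{Injectivity}

\subsection{Idea and scheme of the proof}

A net bundle over an upper set extends to a net over the whole poset, by putting $\bC$ elsewhere. A loop of the upper set which becomes trivial in the poset is then an obstruction to representability. We shall see that there is no other obstruction. To this end we consider the subnet generated by finitely many fibres. It splits into finitely many layers, on each of which it is a net bundle, and we represent it one layer at a time, starting from the top. An ultraproduct then gives a representation of the whole net.

\subsection{Nets over an arbitrary poset}

Throughout this subsection $K$ is a connected poset.

\begin{lemma}\label{lem:deg}
Let $P\subseteq K$ be a connected upper set such that $\pi_1(P)\to\pi_1(K)$ is not injective. Then there is a degenerate net $(\cC,\jmath)_K$ with commutative fibres.
\end{lemma}

\begin{proof}
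Let $\Lambda:=\pi_1(P)$, based at $o$, and let $\gamma\neq1$ be an element of the kernel. Over $P$ take the net bundle with fibre $\ell^\infty(\Lambda)$ whose holonomy is left translation. Outside $P$ put $\cC_a:=\bC$, with the unital inclusions. This is a net because $P$ is an upper set.

In any representation the transport defined by $U$ along $\gamma$ is the identity, so $\pi_o(\gamma\cdot c)=\pi_o(c)$ for $c\in\ell^\infty(\Lambda)$. Left multiplication by $\gamma$ has no fixed points. Colouring each of its orbits, we obtain a partition $\Lambda=E_1\cup E_2\cup E_3$ with $\gamma E_i\cap E_i=\emptyset$. Then $\pi_o(1_{E_i})=\pi_o(1_{E_i})\pi_o(1_{\gamma E_i})=0$ for each $i$, whence $\pi_o(1)=0$.
\end{proof}

Now let $(\cA,\jmath)_K$ be any net, and fix a cardinal $\kappa$ with $\kappa\ge2^{\sharp\cA_o}$ for all $o$. Call a representation of a unital $\rC^*$-subalgebra of a fibre \emph{saturated} if it is equivalent to the direct sum of $\kappa$ copies of the universal representation. Saturated representations are faithful and act on spaces of dimension $\kappa$.

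As observed by Blackadar (\cite{Bla}), \emph{the restriction of a saturated representation to a unital subalgebra $D$ is saturated}. Indeed, the restriction is a sum of at most $\kappa$ cyclic representations, so it is contained in a saturated representation of $D$. Since states of $D$ extend, it also contains one. The Schr\"oder--Bernstein theorem for representations gives the claim.

For a finite nonempty subset $F\subseteq K$ and $o\in K$, let $F_o:=\{f\in F:f\le o\}$. Let $\cB_o\subseteq\cA_o$ be the unital $\rC^*$-algebra generated by the $\jmath_{of}(\cA_f)$, $f\in F_o$. These algebras form a subnet, and $\cB_o=\cA_o$ for $o\in F$. Consider the upper sets
\[
W_k:=\{o\in K:\sharp F_o\ge k\}\ ,\qquad k\ge1\ .
\]

\begin{lemma}\label{lem:layers}
Assume that every connected upper set having a lower bound in $K$ is simply connected. Then $(\cB,\jmath)_{W_1}$ has a representation $(\pi,U)$ in which every $\pi_o$ is saturated.
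\end{lemma}

\begin{proof}
Since $W_k$ is empty for large $k$, it suffices to extend such a representation from $W_{k+1}$ to $W_k$, for $k\ge1$. No element of $W_k\setminus W_{k+1}$ lies above an element of $W_{k+1}$, so we may treat each component $C$ of $W_k\setminus W_{k+1}$ separately.

The set $F_o$ is the same for all $o\in C$; call it $S$. The connected upper set $\widehat C:=\bigcup_{o\in C}\up o$ is bounded below by any element of $S$, so it is simply connected. The algebras
\[
\cB^S_a:=\rC^*(\jmath_{af}(\cA_f):f\in S)\subseteq\cB_a\ ,\qquad a\in\widehat C\ ,
\]
form a net bundle over $\widehat C$. Hence there are a $\rC^*$-algebra $D$ and isomorphisms $\iota_a:D\to\cB^S_a$ with $\jmath_{ba}\circ\iota_a=\iota_b$. Note that $\cB^S_o=\cB_o$ for $o\in C$. Let $\rho$ be a saturated representation of $D$.

We have $\widehat C\setminus C=\widehat C\cap W_{k+1}$. Each component $P$ of this set is an upper set with a lower bound, and so is simply connected. Pick $a_0\in P$. Since $\pi_{a_0}\circ\iota_{a_0}$ is saturated, there is a unitary $V_{a_0}$ with $\ad V_{a_0}\circ\rho=\pi_{a_0}\circ\iota_{a_0}$. Transporting it by $U$ along paths of $P$, we obtain well defined unitaries $V_a$, $a\in P$, with
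\begin{equation}\label{eq:V}
U_{ba}V_a=V_b\quad(a\le b)\ ,\qquad \ad V_a\circ\rho=\pi_a\circ\iota_a\ .
\end{equation}
For $o\in C$ and $a\ge o$ define
\[
\pi_o:=\rho\circ\iota_o^{-1}\ ,\qquad
U_{ao}:=\begin{cases}1\ ,&a\in C\ ,\\ V_a\ ,&a\in\widehat C\setminus C\ .\end{cases}
\]
The first relation in (\ref{eq:V}) gives $U_{ba}U_{ao}=U_{bo}$. The second one, with $\iota_a\circ\iota_o^{-1}=\jmath_{ao}$, gives $\ad U_{ao}\circ\pi_o=\pi_a\circ\jmath_{ao}$.
\end{proof}

\begin{theorem}\label{thm:poset}
For a connected poset $K$ the following are equivalent:
\begin{itemize}
\item[(i)] every net of $\rC^*$-algebras over $K$ is injective;
\item[(ii)] no net of commutative $\rC^*$-algebras over $K$ is degenerate;
\item[(iii)] $\pi_1(P)\to\pi_1(K)$ is injective for every connected upper set $P$;
\item[(iv)] every connected upper set having a lower bound in $K$ is simply connected.
\end{itemize}
\end{theorem}

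\begin{proof}
$(i)\Rightarrow(ii)$ is clear, and $(ii)\Rightarrow(iii)$ is Lemma \ref{lem:deg}.

$(iii)\Rightarrow(iv)$. If $P\subseteq\up o$, then $\pi_1(P)\to\pi_1(K)$ factors through $\pi_1(\up o)$, which is trivial.

$(iv)\Rightarrow(i)$. For each $F$ let $(\pi^F,U^F)$ be given by Lemma \ref{lem:layers}. Choose an ultrafilter on the set of finite nonempty subsets of $K$ which contains $\{F:o\in F\}$ for every $o$. Given $o\le a$, for almost all $F$ the maps $\pi^F_o$, $\pi^F_a$ are isometric representations of the whole of $\cA_o$, $\cA_a$, linked by $U^F_{ao}$. So the ultraproducts of the $\cH^F_o$, $\pi^F_o$ and $U^F_{ao}$ form a faithful representation of $(\cA,\jmath)_K$.
\end{proof}

\subsection{Nets over manifolds}

We need a version of the topological Helly theorem.

\begin{lemma}\label{lem:helly}
Assume that every connected upper set of $K$ is simply connected. If the connected upper sets $P_1,\dots,P_n$ meet pairwise, then they have a common element.
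\end{lemma}

\begin{proof}
For upper sets $P,Q$ we have $|P\cup Q|=|P|\cup|Q|$ and $|P\cap Q|=|P|\cap|Q|$. If $P$ and $Q$ are connected and meet, then $H_1(|P\cup Q|)=0$, so $P\cap Q$ is connected by the Mayer--Vietoris sequence.

For $i\ge3$, the set $(P_1\cup P_2)\cap P_i$ is therefore connected. It is the union of the nonempty upper sets $P_1\cap P_i$ and $P_2\cap P_i$, so these must meet. Thus $P_1\cap P_2,P_3,\dots,P_n$ satisfy the hypothesis, and we conclude by induction.
\end{proof}

\begin{theorem}\label{thm:manifold}
If $M$ is diffeomorphic to $S^1$ or to $\bR^d$, then every net over $M$ is injective. Over any other manifold there is a degenerate net of commutative $\rC^*$-algebras.
\end{theorem}

\begin{proof}
The poset $\cD(\bR^d)$ is upward directed, hence so is every upper set, and condition $(iv)$ holds. For $S^1$, the map $o\mapsto o':=S^1\setminus\overline o$ is an order reversing bijection of $\cD(S^1)$. It takes a connected upper set $P\subseteq\up o$ to a base, made of intervals, for a connected open subset of $o'$. That subset is an interval, so $\pi_1(P)$ is trivial by (\ref{eq:pi1}). This recovers the main theorem of \cite{RV2}.

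It remains to show that if $d\ge2$ and $\cD(M)$ satisfies $(iii)$, then $M$ is diffeomorphic to $\bR^d$.

\emph{Step 1: $M$ is simply connected.} Fix distinct points $p,q$, and let $P$ be the set of discs containing $p$ or $q$. This is a connected upper set, being the union of two downward directed upper sets which meet.

A disc $o$ containing both points determines an element $[o]$ of the set $\Pi$ of homotopy classes of curves from $p$ to $q$. Every class occurs. In fact, since $d\ge2$, any $\gamma\in\pi_1(M,q)$ is represented by a smooth loop avoiding $p$. An ambient isotopy fixing $p$ and moving $q$ along this loop takes $o$ to a disc of class $[o]\gamma$.

Order $Q:=\{p,q\}\cup\Pi$ by placing $p$ and $q$ below each element of $\Pi$. Then $|Q|$ is a graph with two vertices $p,q$ and one (subdivided) edge for each class. Define an order preserving map $P\to Q$ by sending $o$ to $[o]$ if it contains both points, and otherwise to the point it contains.

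Suppose that $1\ne\gamma\in\pi_1(M,q)$. Take discs $o_i$ with $[o_i]=\beta\gamma^i$, $i=0,1,2$, for a fixed $\beta\in\Pi$. Take disjoint discs $o_p\ni p$ and $o_q\ni q$ inside all three, and let $b_i$ be the path $(o_p,o_i,o_q)$. The loop $b_1b_0^{-1}b_1b_2^{-1}$, read from left to right, has class
\[
(\beta\gamma)\,\beta^{-1}(\beta\gamma)(\beta\gamma^2)^{-1}=1
\]
in $\pi_1(M)\cong\pi_1(\cD(M))$. Its image in the graph $|Q|$ has no backtracking, because $[o_1]$ differs from $[o_0]$ and from $[o_2]$. So the loop is nontrivial in $P$, contradicting $(iii)$.

\emph{Step 2: every compact subset of $M$ lies in a disc.} By Step 1, (\ref{eq:pi1}) and $(iii)$, Lemma \ref{lem:helly} applies to $\cD(M)$.

Two discs with disjoint closures lie in a common disc. Indeed, their centres lie in a disc, and the two discs can be shrunk into it by a diffeomorphism of $M$ supported near their closures.

Now cover a given compact set by geodesic balls $o_1,\dots,o_n$ centred in it, all of radius $r$, with $r$ so small that the concentric balls of radius $4r$ are discs. Any two $o_i$ lie in a common disc, whether or not their closures meet. So the sets $\up o_i$ meet pairwise, and some disc contains all the $o_i$.

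By the Brown--Stallings theorem (see \cite{Mil}), a manifold in which every compact set lies in an open subset diffeomorphic to $\bR^d$ is diffeomorphic to $\bR^d$.
\end{proof}

\section{Covariant representations}

From now on $M$ is a closed manifold.

\subsection{Idea and scheme of the proof}

Lifting a covariant net to the universal covering of $M$, we obtain a single $\rC^*$-algebra acted upon by a group of lifted diffeomorphisms. In general this algebra has no invariant states. It is enough, however, to find many states whose orbits are continuous in norm. For a locally compact group one would average a given state against a density of small support. We isolate the property of Haar measure which is used in this argument. The property holds for $\Diff(M)$ and, unlike amenability, it always passes to closed subgroups of Polish groups.

\subsection{The local Reiter property}

We write $g\mu$ for the left translate of a measure on a group, and $\|\cdot\|$ for the total variation norm.

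\begin{definition}
A Polish group $G$ has the \emph{local Reiter property} if, for every neighbourhood $V$ of $e$, there is a generalized sequence $\{\mu_\lambda\}$ of Borel probability measures concentrated on $V$ such that
\begin{equation}\label{eq:reiter}
\lim_{g\to e}\ \limsup_\lambda\|g\mu_\lambda-\mu_\lambda\|=0\ .
\end{equation}
\end{definition}

The next result is proved in Appendix \ref{app}.

\begin{theorem}\label{thm:reiter}
For every closed manifold $M$, the group $\Diff(M)$ has the local Reiter property.
\end{theorem}

\begin{lemma}\label{lem:perm}
If $G$ has the local Reiter property, then so do (i) every Polish covering group of $G$, and (ii) every closed subgroup $L$ of $G$.
\end{lemma}

\begin{proof}
$(i)$ Let $V$ be an open neighbourhood of $e$ in the covering group, so small that the projection is injective on $V^2$. Lift to $V$ a family of measures concentrated on the image of $V$. For $g\in V$ both measures in (\ref{eq:reiter}) live on $V^2$, so the norm is unchanged.

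$(ii)$ Given a neighbourhood $V$ of $e$ in $G$, choose an open neighbourhood $V_1$ with $V_1\overline{V_1}{}^{-1}\subseteq V$, and put $O:=LV_1$. For $x\in O$ the closed set $Z_x:=\overline{Lx\cap V_1}$ is nonempty and depends only on the coset $Lx$. For each open $W$, the set $\{x:Z_x\cap W\ne\emptyset\}=L(V_1\cap W)$ is open, so $x\mapsto Z_x$ is Borel for the Effros structure.

By the selection theorem of Kuratowski and Ryll-Nardzewski (\cite[Theorem 12.13]{Kec}), there is a Borel map choosing a point in each nonempty closed subset of $G$. Let $s(x)$ be the point chosen in $Z_x\subseteq Lx\cap\overline{V_1}$, and put $p(x):=x\,s(x)^{-1}$. Then $p:O\to L$ is Borel, $p(lx)=l\,p(x)$ for $l\in L$, and $p(V_1)\subseteq V\cap L$. If $\mu$ is concentrated on $V_1$, then $p_*\mu$ is concentrated on $V\cap L$ and $\|l\,p_*\mu-p_*\mu\|\le\|l\mu-\mu\|$.
\end{proof}

\begin{proposition}\label{prop:dyn}
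Let $H$ be any subgroup of a Polish group with the local Reiter property. Let $\beta$ be an action of $H$ on a unital $\rC^*$-algebra $\fA$ such that $h\mapsto\beta_h(B)$ is norm continuous for each $B\in\fA$. Then there are a faithful representation $\Pi$ of $\fA$ and a strongly continuous unitary representation $W$ of $H$ with $\ad W(h)\circ\Pi=\Pi\circ\beta_h$.
\end{proposition}

\begin{proof}
Let $E$ be the space of those $\varphi\in\fA^*$ for which $\|\varphi\circ\beta_h-\varphi\|\to0$ as $h\to e$. We first show that for each $A\ge0$ of norm one there is a state $\omega\in E$ with $\omega(A)>0$.

Choose a state $\omega_0$ with $\omega_0(A)=1$, and put $f_B(x):=\omega_0(\beta_x^{-1}(B))$ for $x\in H$, $B\in\fA$. Since
\[
|f_B(hx)-f_B(x)|\le\|\beta_h^{-1}(B)-B\|\ ,
\]
the function $f_B$ is uniformly continuous and extends continuously to the closure $L$ of $H$. The map $B\mapsto f_B$ is linear, unital and positive, and $f_{\beta_h^{-1}(B)}(x)=f_B(hx)$ for $h\in H$, $x\in L$.

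Let $V$ be a neighbourhood of $e$ in $L$ on which $f_A\ge1/2$. By Lemma \ref{lem:perm} there are measures $\mu_\lambda$ on $V$ satisfying (\ref{eq:reiter}). Let $\omega$ be a weak$^*$ cluster point of the states $B\mapsto\int f_B\,d\mu_\lambda$. Then $\omega(A)\ge1/2$ and
\[
\|\omega\circ\beta_h^{-1}-\omega\|\le\limsup_\lambda\|h\mu_\lambda-\mu_\lambda\|\ ,
\]
so that $\omega\in E$.

The rest is Borchers' theorem (\cite{Bor}, see also \cite{BGN}), whose proof we recall. The space $E$ is closed and $\beta$-invariant. By continuity of $\beta$, it is also stable under left and right multiplication by $\fA$. Hence $E$ is the predual of $z\fA^{**}$ for a $\beta$-invariant central projection $z$ (\cite[Theorem III.2.7]{Tak}). By the first part, $B\mapsto zB$ is faithful. In the standard form of a von Neumann algebra, the automorphism group is implemented by a unitary representation which is strongly continuous for the topology of pointwise norm convergence on the predual (\cite[\S3]{Haa}). The standard form of $z\fA^{**}$ thus provides $\Pi$ and $W$.
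\end{proof}

\subsection{Conclusion: covariant representations of nets}

\begin{theorem}\label{thm:cov}
Let $M$ be a closed manifold, $H$ any subgroup of $\Diff(M)$, and $(\cA,\jmath,\alpha)$ an $H$-covariant net over $M$. Then there is a strongly continuous $H$-covariant representation $(\pi,U,\Gamma)$ such that
\[
\ker\pi_o\subseteq\ker\pi'_o\ ,\qquad o\in\cD(M)\ ,
\]
for every representation $(\pi',U')$ of the net. In particular, it is faithful if the net is injective.
\end{theorem}

\begin{proof}
Let $\widetilde M$ be the universal covering of $M$, and let $\widetilde\cD$ be the poset of the components $\tilde o$ of the preimages of discs $o$. It is simply connected by (\ref{eq:pi1}). Let $\fA$ be the universal unital $\rC^*$-algebra, possibly zero, generated by unital morphisms
\[
\epsilon_{\tilde o}:\cA_o\to\fA\quad(\tilde o\in\widetilde\cD)\ ,\qquad \epsilon_{\tilde a}\circ\jmath_{ao}=\epsilon_{\tilde o}\quad(\tilde o\subseteq\tilde a)\ .
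\]
This is Fredenhagen's algebra (\cite{Fre}) of the lifted net. If $(\pi',U')$ is a representation of the net, then the lift of $U'$ to $\widetilde\cD$ is isomorphic to a constant Hilbert net bundle. So there is a representation of $\fA$ whose composition with $\epsilon_{\tilde o}$ is equivalent to $\pi'_o$. Hence $\ker\epsilon_{\tilde o}\subseteq\ker\pi'_o$.

The lifts to $\widetilde M$ of diffeomorphisms of $M$, with the topology of smooth convergence on compact sets, form a Polish covering group of $\Diff(M)$. Let $\widetilde H$ be the subgroup of all lifts $\tilde g$ of elements $g\in H$. By universality, it acts on $\fA$ by
\[
\beta_{\tilde g}\circ\epsilon_{\tilde o}=\epsilon_{\tilde g\tilde o}\circ\alpha^g_o\ .
\]
Given $\tilde o$, choose $\tilde a$ containing its closure. For $\tilde g$ near $e$ we have $\tilde g\tilde o\subset\tilde a$, and so
\[
\beta_{\tilde g}(\epsilon_{\tilde o}(A))-\epsilon_{\tilde o}(A)=\epsilon_{\tilde a}\big(\jmath_{a,go}(\alpha^g_o(A))-\jmath_{ao}(A)\big)\ .
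\]
By (\ref{eq:cont}) the action is norm continuous on the generators, hence on $\fA$. Theorem \ref{thm:reiter}, Lemma \ref{lem:perm} and Proposition \ref{prop:dyn} now give a covariant pair $(\Pi,W)$ for $(\fA,\widetilde H,\beta)$ with $\Pi$ faithful.

Choose a lift $\hat o\in\widetilde\cD$ of each disc $o$. When $g\in H$ and $go\subseteq a$, let $[g;a,o]\in\widetilde H$ be the unique lift of $g$ which maps $\hat o$ into $\hat a$. By uniqueness $[h;b,a]\,[g;a,o]=[hg;b,o]$. Define
\[
\pi_o:=\Pi\circ\epsilon_{\hat o}\ ,\qquad U_{ao}:=W([e;a,o])\ ,\qquad \Gamma^g_o:=W([g;go,o])\ .
\]
The composition rule gives $U_{ba}U_{ao}=U_{bo}$ and the first two relations in (\ref{eq:covrep}). The two intertwining relations are special cases of
\[
\ad W([g;a,o])\circ\pi_o=\Pi\circ\epsilon_{[g;a,o]\hat o}\circ\alpha^g_o=\pi_a\circ\jmath_{a,go}\circ\alpha^g_o\ .
\]
If $\overline o\subset a$, then $[g;a,o]\to[e;a,o]$ as $g\to e$, so $U_{a,go}\Gamma^g_o=W([g;a,o])\to U_{ao}$ strongly. Finally, $\ker\pi_o=\ker\epsilon_{\hat o}$.
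\end{proof}

Since all nets over $S^1$ are injective, we arrive at the following result.

\begin{corollary}\label{cor:circle}
For every subgroup $H$ of $\Diff(S^1)$, every $H$-covariant net of $\rC^*$-algebras over $S^1$ has a faithful, strongly continuous, $H$-covariant representation. This holds in particular for $H=\Diff(S^1)$.
\end{corollary}

\subsection{Sharpness}

We show that in Corollary \ref{cor:circle} one can change neither the smoothness of the group nor the manifold. For a metrizable group $G$, let $\cF(G)$ be the $\rC^*$-algebra of bounded functions $f$ such that $\|f(g^{-1}\cdot)-f\|_\infty\to0$ as $g\to e$. Using a right invariant metric, one finds in $\cF(G)$ functions with $f(e)=1$ supported in any given neighbourhood of $e$.

The first argument is in the spirit of Enflo's work on uniform embeddings into Hilbert space (\cite{Enf}).

\begin{proposition}\label{prop:Ck}
Let $1\le k<\infty$ and let $G=\Diff^k(S^1)$, with the $C^k$ topology. There is a $G$-covariant net of commutative $\rC^*$-algebras over $S^1$ having no faithful, strongly continuous, $G$-covariant representation.
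\end{proposition}

\begin{proof}
Take the constant net with fibre $\cF(G)$, and let $\alpha^g_of:=f(g^{-1}\cdot)$. Suppose that $(\pi,U,\Gamma)$ is a representation of the stated kind. Write $S^1=\bR/\bZ$ and $o=(0,1/2)$. Then $g\mapsto\Gamma^g_o$ is a strongly continuous representation of $G_o:=\{g:go=o\}$.

Let $w\neq0$ be a smooth vector field on $\bR$ supported in $(0,1)$, with flow $\varphi_\tau$. There are constants $c,C>0$ such that, for $|\tau|\le1$,
\[
c|\tau|\le\|\varphi_\tau-\id\|_\infty\le\|(\varphi_\tau-\id)^{(k)}\|_\infty\le\|\varphi_\tau-\id\|_{C^k}\le C|\tau|\ .
\]
For $n\ge1$ and $t=(t_0,\dots,t_{n-1})\in\bR^n$, put $m:=2n$ and
\[
g(t)(s):=m^{-1}\big(i+\varphi_{t_im^{1-k}}(ms-i)\big)\ ,\qquad i/m\le s\le(i+1)/m\ ,\quad 0\le i<n\ ,
\]
with $g(t)$ the identity outside $o$. This is a continuous homomorphism $\bR^n\to G_o$. Denoting by $\mathbf e_i$ the basis vectors, we have, with constants independent of $n$,
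\begin{equation}\label{eq:cube}
\|g(t)-\id\|_{C^k}\le C\max_i|t_i|\quad(t\in[-1,1]^n)\ ,\qquad \|g(\mathbf e_i)-\id\|_{C^k}\ge c\ .
\end{equation}
So there is a neighbourhood $V$ of $e$, independent of $n$, such that no $g(\mathbf e_i)$ lies in $VV^{-1}$.

Take $0\neq f\in\cF(G)$ supported in $V$ and, using faithfulness, a unit vector $\xi\in\pi_o(f)\cH_o$. The function $\phi(g):=\langle\xi,\Gamma^g_o\xi\rangle$ is continuous and positive definite on $G_o$. It vanishes outside $VV^{-1}$, since there $\bar f\,\alpha^g_o(f)=0$. By Bochner's theorem, $\phi(g(t))=\int \exp(\sqrt{-1}\,t\cdot p)\,d\nu(p)$ for a probability measure $\nu$ on $\bR^n$.

Given $\eta>0$, by (\ref{eq:cube}) there is $\delta\in(0,1)$, independent of $n$, with $\mathrm{Re}\,\phi(g(t))\ge1-\eta$ on $[-\delta,\delta]^n$. Average over this cube and use the bound $|y^{-1}\sin y|\le\exp(-c_1\min(1,y^2))$, valid for some $c_1>0$. We get
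\[
\eta\ge\int\Big(1-\prod_i\frac{\sin\delta p_i}{\delta p_i}\Big)d\nu\ge c_0\int\min(1,\delta^2|p|^2)\,d\nu
\]
with an absolute constant $c_0>0$. On the other hand $\phi(g(\mathbf e_i))=0$, so that for $n\ge\delta^{-2}$
\[
1=\int\frac1n\sum_i(1-\cos p_i)\,d\nu\le\int\min\Big(2,\frac{|p|^2}{2n}\Big)d\nu\le\frac{2\eta}{c_0}\ .
\]
This is false for small $\eta$.
\end{proof}

\begin{proposition}
Over every closed manifold $M$ other than $S^1$ there is a $\Diff(M)$-covariant net of commutative $\rC^*$-algebras which is not injective.
\end{proposition}

\begin{proof}
Put $G:=\Diff(M)$. By Theorems \ref{thm:poset} and \ref{thm:manifold} the hypothesis of Lemma \ref{lem:deg} holds. Let $P$, $\gamma$ and $(\cC,\jmath)$ be as in its proof.

Let $\cB_o$ be the algebra of bounded functions $s$ on $G$ with $s(g)\in\cC_{g^{-1}o}$. With pointwise inclusion maps and $(\alpha^h_os)(g):=s(h^{-1}g)$, this net satisfies the algebraic conditions for covariance. The elements satisfying (\ref{eq:cont}) form a subnet $\cA$, stable under $\alpha$, and hence $G$-covariant.

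Represent $\gamma$ by a loop $o_0\le o_1\ge o_2\le\dots\ge o_{2m}=o_0$ in $P$. Choose discs $a_i\supset\overline{o_i}$, first for odd and then for even $i$, so that $a_0\le a_1\ge\dots\ge a_{2m}=a_0$. This loop is freely homotopic to the first one, so it is trivial in $\cD(M)$. Take $\chi\in\cF(G)$ with $\chi(e)=1$, supported in $\{g:g\overline{o_i}\subset a_i\text{ for all }i\}$. For $c\in\cC_{o_i}$ define $\theta_i(c)\in\cB_{a_i}$ by
\[
\theta_i(c)(g):=\chi(g)\,\jmath_{g^{-1}a_i,o_i}(c)\ ,
\]
understood as $0$ when $\chi(g)=0$. The norm in (\ref{eq:cont}) for this element is at most $\|\chi(h^{-1}\cdot)-\chi\|_\infty\|c\|$, where $h$ is the group element. So $\theta_i(c)\in\cA_{a_i}$.

The maps $\theta_i$ intertwine the inclusion maps along the two loops. Since the second loop is trivial, every representation of $\cA$ satisfies $\pi_{a_0}(\theta_0(\gamma\cdot c))=\pi_{a_0}(\theta_0(c))$. But $\theta_0$ is injective, as we see by evaluating at $e$, and $\gamma$ acts nontrivially on $\cC_{o_0}$.
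\end{proof}

\section{Comments and outlook}

\noindent 1. The statement of \cite{RV2} on invariant states does not extend to arbitrary subgroups. The constant net with fibre $C(S^1)$ is $\Diff(S^1)$-covariant and has no M\"obius invariant state. Our proof replaces invariant states by states with norm continuous orbit.\smallskip

\noindent 2. A net of commutative algebras is causal for any disjointness relation. So causality removes none of the obstructions found above.\smallskip

\noindent 3. Theorem \ref{thm:poset} applies to other families of regions. For the round discs of $S^d$, $d\ge2$, passing to complements turns any connected open set $\Omega\subset S^d$ into a connected upper set with fundamental group $\pi_1(\Omega)$. Since the poset is simply connected, it carries degenerate nets.\smallskip

\noindent 4. Every continuous action of a subgroup $H\subseteq\Diff(M)$ on a compact Hausdorff space $X$ has a quasi-invariant Radon probability measure. Indeed, the proof of Proposition \ref{prop:dyn}, applied to $C(X)$, gives a measure $\omega$ with norm continuous orbit. One then takes $\sum_n2^{-n}h_n\omega$ for a dense sequence $\{h_n\}$ in $H$.\smallskip

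\noindent 5. We make no claim about positivity of the energy in our representations, nor about diffeomorphism groups of noncompact manifolds. It would also be useful to know whether the time-slice axiom forces injectivity over spacetimes where Theorem \ref{thm:poset} gives counterexamples.

\appendix

\section{Measures on the diffeomorphism group}\label{app}

We prove Theorem \ref{thm:reiter}. The measures are laws of random infinite products of flows. The flows are arranged in blocks of rapidly increasing frequency, as in a Nash--Moser iteration (\cite{Ham}). An infinitesimal left translation can be absorbed, up to an error, by shifting the times in the first block. The error is passed on to the second block, and so on. We show that the errors decay faster than any power of the frequency.

\subsection{Basic estimates}

Fix a Riemannian metric on $M$, with Levi-Civita connection $\nabla$, and let $\fX$ be the space of smooth vector fields. We write $\exp v$ for the time one flow of $v$, and $\Ad(x)v$ for the push-forward of $v$ by $x\in\Diff(M)$. For integers $s\ge0$ and for $N\ge1$, put
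\[
\|v\|_{s,N}^2:=\sum_{m=0}^sN^{-2m}\|\nabla^mv\|_{L^2}^2\ ,\qquad\|v\|_s:=\|v\|_{s,1}\ .
\]
Thus $\|v\|_0\le\|v\|_{s,N}$ and $\|v\|_s\le N^s\|v\|_{s,N}$. Constants $C$, $C_s$ depend only on the metric and on their subscript, and may change from line to line.

Let $w_1,w_2,\ldots\in\fX$ be an $L^2$-orthonormal basis of eigenfields of $(1+\nabla^*\nabla)^{1/2}$, with increasing eigenvalues. Let $n(N)$ be the number of eigenvalues not exceeding $N$, and $P_N$ the orthogonal projection onto the span of $w_1,\dots,w_{n(N)}$. Weyl's law, elliptic regularity and the Sobolev inequality $\|v\|_{C^0}\le C\|v\|_d$ give, for $i\le n(N)$,
\begin{equation}\label{eq:spec}
n(N)\le CN^d\ ,\qquad\|w_i\|_s\le C_sN^s\ ,\qquad\|w_i\|_{C^s}\le C_sN^{s+d}\ ,
\end{equation}
and
\begin{equation}\label{eq:tail}
\|(1-P_N)v\|_{s,N}\le C_sN^{-s}\|v\|_s\ .
\end{equation}

\begin{lemma}\label{lem:energy}
For $p,i\le n(N)$, $\tau\in\bR$ and $v\in\fX$,
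\[
\|\Ad(\exp\tau w_p)v\|_{s,N}\le e^{C_s|\tau|N^{d+1}}\|v\|_{s,N}\ ,\qquad\|[w_p,w_i]\|_{s,N}\le C_sN^{d+1}\ .
\]
\end{lemma}

\begin{proof}
Write $w=w_p$. For $z\in\fX$ we have $[w,z]=\nabla_wz-\nabla_zw$. By the Leibniz rule and the commutation formula for covariant derivatives,
\[
\nabla^m[w,z]=\nabla_w\nabla^mz+R_m(z)\ ,\qquad|R_m(z)|\le C_m\sum_{l=0}^m\|w\|_{C^{m-l+1}}|\nabla^lz|\ .
\]
By (\ref{eq:spec}), $N^{-m}\|R_m(z)\|_{L^2}\le C_sN^{d+1}\|z\|_{s,N}$ for $m\le s$. Taking $z=w_i$, and bounding the term $\nabla_w\nabla^mw_i$ by (\ref{eq:spec}), we obtain the second inequality.

The field $v_\tau:=\Ad(\exp\tau w)v$ satisfies $\partial_\tau v_\tau=-[w,v_\tau]$. For any tensor field $T$ we have $\langle\nabla_wT,T\rangle_{L^2}=-\frac12\int(\mathrm{div}\,w)|T|^2$. Hence
\[
\big|\partial_\tau\|v_\tau\|_{s,N}^2\big|\le C_sN^{d+1}\|v_\tau\|_{s,N}^2\ ,
\]
which gives the first inequality.
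\end{proof}

\subsection{Decomposition of a vector field}

Put $N_j:=2^{j^2}$ for $j\ge0$, and $n_j:=n(N_j)$. Let $\mathcal T$ be the set of real arrays $t=(t_{ji})$, $j\ge1$, $1\le i\le n_j$, with
\[
|t_{ji}|\le N_j^{-3d-2}\ .
\]
For $t\in\mathcal T$ define
\[
y_{ji}:=\exp(t_{j1}w_1)\cdots\exp(t_{j,i-1}w_{i-1})\ ,\qquad y_j:=y_{j,n_j+1}\ ,\qquad x_j:=y_1\cdots y_j\ ,
\]
empty products being the identity. Given $u\in\fX$, set $u_0:=u$ and, recursively,
\[
c_{ji}:=\langle u_{j-1},w_i\rangle_{L^2}\ ,\qquad u_j:=\Ad(y_j)^{-1}\Big(u_{j-1}-\sum_{i\le n_j}c_{ji}\,\Ad(y_{ji})w_i\Big)\ .
\]
It is essential that \emph{$c_{ji}$ depends only on $u$ and on the $t_{j'i'}$ with $j'<j$}. Applying $\Ad(x_j)$ to the last formula and summing over $j$, we find
\begin{equation}\label{eq:dec}
u=\sum_{j\le J}\sum_{i\le n_j}c_{ji}\,\Ad(x_{j-1}y_{ji})w_i+\Ad(x_J)u_J\ .
\end{equation}

\begin{lemma}\label{lem:decay}
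For every integer $q\ge0$, uniformly in $t\in\mathcal T$,
\[
\sum_{i\le n_j}|c_{ji}|\le C_qN_j^{d-q}\|u\|_{4q+1}\ ,\qquad\|\Ad(x_j)u_j\|_{C^0}\le CN_j^{-1}\|u\|_{d+2}\ .
\]
\end{lemma}

\begin{proof}
Fix $s$ and $j\ge1$, and write $N=N_j$. We have $\sum_i|t_{ji}|N^{d+1}\le CN^{-d-1}$. By Lemma \ref{lem:energy}, the operators $\Ad(y_{ji})$ and $\Ad(y_j)^{-1}$ are bounded by $C_s$ for the norm $\|\cdot\|_{s,N}$. Moreover
\[
w_i-\Ad(y_{ji})w_i=\sum_{p<i}\int_0^{t_{jp}}\Ad(y_{jp}\exp\tau w_p)[w_p,w_i]\,d\tau\ ,
\]
so that $\|w_i-\Ad(y_{ji})w_i\|_{s,N}\le C_sN^{-d-1}$. Now write
\[
u_j=\Ad(y_j)^{-1}\Big((1-P_N)u_{j-1}+\sum_{i\le n_j}c_{ji}\big(w_i-\Ad(y_{ji})w_i\big)\Big)\ .
\]
Using (\ref{eq:tail}) and the bound $\sum_i|c_{ji}|\le CN^d\|u_{j-1}\|_0$, we obtain
\[
\|u_j\|_{s,N_j}\le C_s\big((N_{j-1}/N_j)^s+N_j^{-1}\big)\|u_{j-1}\|_{s,N_{j-1}}\ .
\]
Since $j^2\ge(2j-1)s-s^2$, we have $N_j^{-1}\le2^{s^2}(N_{j-1}/N_j)^s$, so the second summand can be absorbed into the first. Iterating gives $\|u_j\|_{s,N_j}\le(C_s)^jN_j^{-s}\|u\|_s$. As $N_j$ grows faster than any exponential in $j$, we conclude that
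\begin{equation}\label{eq:uj}
\|u_j\|_{s,N_j}\le C_sN_j^{1-s}\|u\|_s\ ,\qquad j\ge0\ .
\end{equation}

Take $s=4q+1$ and note that $N_j\le2N_{j-1}^4$. Then $\|u_{j-1}\|_0\le C_qN_j^{-q}\|u\|_{4q+1}$, which gives the first assertion.

Taking $s=d+2$ in (\ref{eq:uj}) we get $\|u_j\|_{C^0}\le CN_j^d\|u_j\|_{d+2,N_j}\le CN_j^{-1}\|u\|_{d+2}$. The differential of $x_j$ is bounded by $\exp(\sum_{l,i}|t_{li}|\,\|\nabla w_i\|_\infty)\le C$. The second assertion follows.
\end{proof}

\subsection{Construction of the measures}

We use the following standard fact. Let $v_1,v_2,\ldots\in\fX$ satisfy $\sum_l\|v_l\|_{C^s}<\infty$ for every $s$. Then the products $\exp v_1\cdots\exp v_L$ converge in $\Diff(M)$. Moreover, for each neighbourhood $V$ of $e$ there are $k\ge1$ and $\delta>0$ such that the limit lies in $V$ whenever, in addition, $\sum_l\|v_l\|_{C^k}<\delta$. To see this, observe that the inverse of the product is the flow at time $L$ of the field equal to $-v_l$ during $[l-1,l)$, and apply Gronwall's inequality to the derivatives of this flow.

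A \emph{cylinder function} on $\Diff(M)$ is a function $f(x)=F(x(p_1),\dots,x(p_m))$, with $p_1,\dots,p_m\in M$ and $F\in C^\infty(M^m)$. For $v\in\fX$ put
\[
\partial_vf(x):=\frac{d}{d\tau}\Big|_{\tau=0}f(\exp(\tau v)\,x)\ .
\]
This is again a cylinder function. It is linear in $v$, and $\|\partial_vf\|_\infty\le L_f\|v\|_{C^0}$ for a constant $L_f$.

Evaluation on a countable dense subset of $M$ is a continuous injection of $\Diff(M)$ into the compact space $M^{\mathbb N}$. It is therefore a Borel isomorphism onto a Borel subset (\cite[Theorem 15.1]{Kec}). By the Stone--Weierstrass theorem, every finite signed Borel measure $\nu$ on $\Diff(M)$ then satisfies
\begin{equation}\label{eq:TV}
\|\nu\|=\sup\Big\{\Big|\int f\,d\nu\Big|:f\text{ a cylinder function},\ \|f\|_\infty\le1\Big\}\ .
\end{equation}

\begin{lemma}\label{lem:measure}
For each neighbourhood $V$ of $e$ there are an integer $r$ and a constant $C_V$ with the following property. For every $\varepsilon>0$ and every set $\fB\subset\fX$ bounded in all the norms $\|\cdot\|_s$, there is a Borel probability measure $\mu$ concentrated on $V$ such that
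\[
\Big|\int\partial_uf\,d\mu\Big|\le(C_V\|u\|_r+\varepsilon)\,\|f\|_\infty
\]
for all $u\in\fB$ and all cylinder functions $f$.
\end{lemma}

\begin{proof}
Let $k$ and $\delta$ be associated with $V$ as above, and put $a:=3d+k+1\ge3d+2$. By (\ref{eq:spec}) there is $\sigma\in(0,1]$ with
\[
\sigma\sum_jN_j^{-a}\sum_{i\le n_j}\|w_i\|_{C^k}<\delta\ .
\]
The numbers $a$ and $\sigma$ depend only on $V$. Given $\fB$ and $\varepsilon$, define
\[
b_j:=N_j^{-j}+\sup_{u\in\fB,\ t\in\mathcal T}\ \sum_{i\le n_j}|c_{ji}|\ ,\qquad
\sigma_j:=\min\big(\sigma N_j^{-a},\ 2^jb_j/\varepsilon\big)>0\ .
\]
By Lemma \ref{lem:decay}, the sequence $b_j$, and hence $\sigma_j$, decays faster than any power of $N_j$.

Let the $t_{ji}$ be independent random variables, with $t_{ji}$ uniform on $[-\sigma_j,\sigma_j]$. Then $t\in\mathcal T$, the sum $\sum_{j,i}|t_{ji}|\,\|w_i\|_{C^s}$ is finite for every $s$, and it is less than $\delta$ for $s=k$. So $x_J$ converges in $\Diff(M)$ to a random element $x\in V$. Let $\mu$ be its law.

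For $j\le J$, the chain rule gives $\partial_{t_{ji}}\big(f(x_J)\big)=(\partial_vf)(x_J)$ with $v=\Ad(x_{j-1}y_{ji})w_i$. Hence, by (\ref{eq:dec}),
\[
(\partial_uf)(x_J)=\sum_{j\le J}\sum_{i\le n_j}c_{ji}\,\partial_{t_{ji}}\big(f(x_J)\big)+(\partial_{\Ad(x_J)u_J}f)(x_J)\ .
\]
The last term tends to zero uniformly in $t$, by Lemma \ref{lem:decay}. Since $c_{ji}$ does not depend on $t_{ji}$, we may integrate first in this variable, obtaining
\[
\big|\mathbb E\big[c_{ji}\,\partial_{t_{ji}}(f(x_J))\big]\big|\le\sigma_j^{-1}\|f\|_\infty\,\mathbb E|c_{ji}|\ .
\]
Let $J\to\infty$, and use $\sigma_j^{-1}\le\sigma^{-1}N_j^a+\varepsilon2^{-j}b_j^{-1}$. For $u\in\fB$ we find
\[
\Big|\int\partial_uf\,d\mu\Big|\le\|f\|_\infty\Big(\sigma^{-1}\sum_jN_j^a\sum_{i\le n_j}\mathbb E|c_{ji}|+\varepsilon\Big)\ .
\]
Lemma \ref{lem:decay} with $q=a+d+1$ bounds the double sum by $C_q\|u\|_{4q+1}\sum_jN_j^{-1}$. The claim follows with $r=4q+1$.
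\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reiter}]
Let $\mathrm{Exp}$ denote the Riemannian exponential map. For $g$ in a suitable neighbourhood $V_0$ of $e$ we can write $g(p)=\mathrm{Exp}_p\,\xi(p)$ with $\xi\in\fX$ small, and $g_\tau(p):=\mathrm{Exp}_p(\tau\xi(p))$, $0\le\tau\le1$, is a smooth path of diffeomorphisms from $e$ to $g$. Put
\[
u^g_\tau:=\frac{d}{dh}\Big|_{h=0}g_\tau^{-1}g_{\tau+h}\in\fX\ .
\]
For each $g\in V_0$ the set $\{u^g_\tau\}_\tau$ is bounded in all the norms $\|\cdot\|_s$. For each $s$ we have $\sup_\tau\|u^g_\tau\|_s\to0$ as $g\to e$.

Fix $V$, and let $r$ and $C_V$ be as in Lemma \ref{lem:measure}. Consider the directed set of pairs $\lambda=(E,\varepsilon)$, where $E\subset V_0$ is finite, nonempty and increasing, and $\varepsilon>0$ is decreasing. Let $\mu_\lambda$ be the measure given by that lemma for $\varepsilon$ and $\fB=\{u^g_\tau:g\in E,\ 0\le\tau\le1\}$.

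If $f$ is a cylinder function, so is $f_\tau(x):=f(g_\tau x)$, with the same supremum norm, and $\frac{d}{d\tau}f_\tau=\partial_{u^g_\tau}f_\tau$. Thus, for $g\in E$,
\[
\Big|\int f\,d(g\mu_\lambda-\mu_\lambda)\Big|=\Big|\int_0^1\!\int\partial_{u^g_\tau}f_\tau\,d\mu_\lambda\,d\tau\Big|\le\big(C_V\sup_\tau\|u^g_\tau\|_r+\varepsilon\big)\|f\|_\infty\ .
\]
By (\ref{eq:TV}), for every $g\in V_0$,
\[
\limsup_\lambda\|g\mu_\lambda-\mu_\lambda\|\le C_V\sup_\tau\|u^g_\tau\|_r\ ,
\]
and the right hand side tends to zero as $g\to e$.
\end{proof}

\end{document}
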